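# Harrison transformation and the negative modes of charged black objects in Kaluza–Klein theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the negative modes of static, nonextremal, electrically charged Kaluza–Klein black objects in Einstein–Maxwell–dilaton theory. The thermodynamic potentials are treated as functionals on the time-symmetric solutions of the constraints. We prove that the Gibbs potential of a charged solution has exactly as many negative modes as the free energy of its vacuum seed. This holds for any dimension $d$, dilaton coupling, horizon topology and compact Ricci-flat internal space, with no spatial symmetry and no numerical input. The common number is at least one, and it is at least two when the specific heat and entropy of the seed satisfy $C_0<-(d-2)S_0$. We also obtain exact counts in the canonical and microcanonical ensembles. They show that a microcanonically stable seed remains stable at every charge, and that any solution passing the usual test of grand canonical stability violates the local Penrose inequality. The grand canonical instability extends to branes and to solutions with several electric charges.

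## 1 Introduction

A solution generating transformation determines the geometry and the equilibrium thermodynamics of a charged black object from those of a neutral seed. It is much less clear what it says about stability, which involves configurations that do not solve the static equations.

The question is of particular interest in Kaluza–Klein (KK) theory, where the seeds include nonuniform black strings and caged black holes that are not known in closed form. Kleihaus, Kunz, Radu and Stelea [1] charged these solutions with the Harrison transformation of [2]. They concluded that, for seeds in $d=5,6$ dimensions, the specific heat $C_Q$ and the isothermal permittivity $\epsilon_T$ are never both positive. The charged solutions are then unstable in the grand canonical ensemble. They expected the same with several gauge fields.

Their argument rests on the inequality $C_0+S_0<0$ for the specific heat and entropy of the seed, which was checked on the numerical data then available. Headrick, Kitchen and Wiseman [3] found caged black holes with $C_0>0$, and further turning points were resolved in [4]. For such seeds $C_Q$ and $\epsilon_T$ are both positive at small charge. Moreover, these two quantities probe only two directions in the space of perturbations.

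Several results go beyond this test. A negative specific heat signals a Euclidean negative mode [5]. Boosts and dualities carry the Gregory–Laflamme mode, and certain off-shell families, to smeared charged branes [6, 7]. Ozuch [8] recently extended the Gross–Perry–Yaffe instability [9] to nonflat static Ricci-flat four-manifolds. He also treated Ricci-flat spaces asymptotic to $\mathbb R^{d-1}\times S^1$ with a non-parallel, asymptotically constant Killing vector, using a test tensor suggested by Einstein–Maxwell theory. Nonuniform vacuum strings have been tested numerically with local Penrose inequalities [10]. These works exhibit particular unstable directions. To our knowledge, it was not known whether charging a general seed can create or remove any.

The main purpose of this paper is to answer that question. Let $k_0$ be the number of negative modes of the free energy of the seed, and let $k_{gc}$ be that of the Gibbs potential of the charged solution. Both are defined on time-symmetric initial data. We prove that

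$$k_{gc}=k_0\ge 1,\qquad\text{with}\quad k_0\ge2\quad\text{if}\quad C_0<-(d-2)S_0. \tag{1.1}$$

The principal new ingredient is an inverse Harrison transformation which acts on arbitrary electric initial data and never increases the thermodynamic potential. The inequality $k_0\geq1$ alone is an initial data analogue of the results of [8]. The equality in (1.1), the criterion for a second mode, and the counts in the other ensembles appear to be new.

The paper is organized as follows. Section 2 fixes the setting and Section 3 defines the negative modes. The vacuum solutions are treated in Section 4. In Section 5 we prove the equality in (1.1), count the modes in the other ensembles, and discuss strings and caged black holes. Section 6 deals with branes and several gauge fields, and Section 7 contains our conclusions. Appendix A collects the analytic details. Appendix B shows that every static charged solution in our class is a Harrison transform.

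## 2 General formalism

### 2.1 The action and field equations

We set $G=1$ and consider, in $d\ge4$ dimensions, the action

$$\frac1{16\pi}\int d^dx\sqrt{-g}\Big(R-\frac12(\partial\phi)^2-\frac14e^{-2a\phi}F^2\Big). \tag{2.1}$$

It is convenient to introduce the constants

$$\bar\nu=\frac{d-2}{d-3},\qquad \frac1\nu=\frac1{\bar\nu}+2a^2,\qquad \alpha=\frac{\nu}{d-2}. \tag{2.2}$$

Note that $0<\nu\le\bar\nu$. A static electric solution has $ds^2=-N^2dt^2+\gamma_{ij}dx^idx^j$ and gauge potential $\psi\,dt$. With $E_i=e^{-2a\phi}\partial_i\psi/N$, its field equations are

$$\begin{gathered}\nabla\cdot E=0,\qquad \Delta N=\frac1{2\bar\nu}E\cdot\nabla\psi,\qquad \nabla\cdot(N\nabla\phi)=aE\cdot\nabla\psi,\\ R_{ij}=\frac{\nabla_i\nabla_jN}{N}+\frac12\partial_i\phi\,\partial_j\phi-\frac12e^{2a\phi}\Big(E_iE_j-\frac{|E|^2}{d-2}\gamma_{ij}\Big).\end{gathered} \tag{2.3}$$

From now on, derivatives and curvatures refer to the spatial metric.

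### 2.2 Asymptotics and global charges

The spatial slice $\Sigma$ is connected. Outside a compact set it is $(\mathbb R^m\setminus\text{ball})\times K$, where $m\geq3$ and $K$ is closed, connected and Ricci-flat, or a point. The product metric $\gamma_\infty$ is held fixed throughout. We require

$$\gamma-\gamma_\infty,\ \phi,\ N-1,\ \psi-\Phi=O(r^{-\tau}),\qquad E=O(r^{-\tau-1}),\qquad \tfrac{m-2}2<\tau<m-2, \tag{2.4}$$

in the sense specified in Appendix A.

The boundary $\mathcal B$ of $\Sigma$ is the bifurcation surface. It is compact and nonempty, and all fields are smooth up to it. Its unit normal $n$ points into $\Sigma$, and its mean curvature is $H=\nabla\cdot n$. We have $N>0$ in the interior, while on $\mathcal B$

$$N=\psi=0,\qquad \partial_nN=\kappa=2\pi T>0.$$

Thus $\mathcal B$ may have several components, provided they share the same temperature and potential. The mass, charge and entropy are

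$$M=\frac1{16\pi}\oint_\infty(\bar\nabla^j\gamma_{ij}-\bar\nabla_i\,\mathrm{tr}_{\gamma_\infty}\gamma)\,dS^i,\qquad Q=\frac1{16\pi}\oint_\infty E_i\,dS^i,\qquad S=\frac{\mathrm{Area}(\mathcal B)}4,$$

where $\bar\nabla$ is the connection of $\gamma_\infty$.

We shall often use the rescaling

$$\gamma'=w^{4\alpha}\gamma,\qquad \phi'=\phi-4a\nu\log w, \tag{2.5}$$

with $w>0$ and $w\to1$ at infinity. The standard conformal formulae, together with (2.2), give

$$w^{4\alpha}\Big(R'-\frac12|\nabla\phi'|^2_{\gamma'}\Big)=R-\frac12|\nabla\phi|^2-\frac{4\nu}{w}e^{a\phi}\nabla\cdot(e^{-a\phi}\nabla w), \tag{2.6}$$

$$M'=M-\frac{\nu}{4\pi}\oint_\infty\partial_rw,\qquad dA'=w^{2\nu}dA,\qquad H'=w^{-2\alpha}(H+2\nu\,\partial_n\log w). \tag{2.7}$$

### 2.3 The Harrison transformation

A seed is a vacuum solution $-V^2dt^2+\gamma_0$ of the above type. It satisfies $\Delta_0V=0$ and $VR_{0\,ij}=\nabla_i\nabla_jV$, and the maximum principle gives $0\le V<1$. For $0<U<1$ put

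$$\Omega=\frac{1-U^2V^2}{1-U^2}.$$

The charged solution of [1, 2] is then

$$\gamma=\Omega^{2\alpha}\gamma_0,\qquad \phi=-2a\nu\log\Omega,\qquad \sqrt\gamma\,E^i=\frac{\sqrt{8\nu}\,U}{1-U^2}\sqrt{\gamma_0}\,\gamma_0^{ij}\partial_jV, \tag{2.8}$$

with $N=\Omega^{-\nu/\bar\nu}V$ and $\psi=\sqrt{2\nu}\,UV^2/\Omega$. Its temperature and potential are

$$T=(1-U^2)^\nu T_0,\qquad \Phi=\sqrt{2\nu}\,U. \tag{2.9}$$

## 3 Thermodynamic potentials off shell

### 3.1 The second variation

By *data* we mean a triple $z=(\gamma,\phi,\mathcal E)$ with the decay (2.4), where the density $\mathcal E^i=\sqrt\gamma E^i$ obeys $\partial_i\mathcal E^i=0$. For time-symmetric electric data the only remaining constraint is

$$\mathcal C\equiv R-\frac12|\nabla\phi|^2-\frac12e^{2a\phi}|E|^2=0. \tag{3.1}$$

The boundary is a marginally trapped surface when $H=0$.

Fix a static solution, together with its $N$, $T$ and $\Phi$. Following [11, 12], consider

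$$I[z]=M-TS-\Phi Q-\frac1{16\pi}\int_\Sigma N\,\mathcal C\,dv. \tag{3.2}$$

This is a smooth functional of the data (Appendix A). It equals the Gibbs potential whenever (3.1) holds.

The static solution is a critical point of $I$ under all variations. To see this, put $h=\delta\gamma$ and use

$$N\delta R=h^{ij}(\nabla_i\nabla_jN-\gamma_{ij}\Delta N-NR_{ij})+\nabla^i\big[N(\nabla^jh_{ij}-\nabla_i\mathrm{tr}\,h)-h_{ij}\nabla^jN+\mathrm{tr}\,h\,\nabla_iN\big].$$

The divergence integrates to $16\pi(\delta M-T\delta S)$. The variation of $\mathcal E$ contributes $-\int\partial_i\psi\,\delta\mathcal E^i=-16\pi\Phi\,\delta Q$ to $\int N\delta\mathcal C\,dv$. The remaining terms cancel by (2.3). No condition on $\delta H$ is needed.

The second variation $I''$ is therefore a well-defined symmetric bilinear form. Let $\mathcal X$ be the space of smooth perturbations with $\delta\mathcal C=0$, and let $\mathcal Y\subset\mathcal X$ be the subspace with $\delta H=0$. Appendix A shows that every $v\in\mathcal X$ is tangent to a family $z_s$ of exact solutions of (3.1), which has $H=0$ if $v\in\mathcal Y$. Along any such family,

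$$I''(v,v)=\frac{d^2}{ds^2}(M-TS-\Phi Q)\Big|_{s=0}. \tag{3.3}$$

The number of negative modes on a vector space is the supremum of the dimensions of its subspaces on which $I''$ is negative definite. We define

- $k_{gc}$ as this number on $\mathcal Y$ (grand canonical ensemble);
- $k_c$ as this number on $\mathcal Y\cap\{\delta Q=0\}$ (canonical ensemble);
- $k_m$ as this number on $\mathcal Y\cap\{\delta Q=\delta S=0\}$ (microcanonical ensemble).

We call a solution *stable* in an ensemble if the corresponding number vanishes. The condition $k_m>0$ is the second order violation of the local Penrose inequality used in [10]. Equivalently, some perturbation at fixed mass and charge has negative canonical energy [13].

For the seed we use the same definitions in pure gravity, writing $I_0$, $\mathcal X_0$ and $\mathcal Y_0$. The number of negative modes of $I_0''$ on $\mathcal Y_0$ is $k_0$.

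### 3.2 Two special perturbations

Let $\xi$ be a compactly supported vector field, not necessarily tangent to $\mathcal B$. By covariance, $v_\xi=\mathcal L_\xi z$ belongs to $\mathcal X$. It describes a displacement of the boundary.

Take any $v\in\mathcal X$ and a family $z_s$ as above. The variation $\mathcal L_\xi z_s$ preserves $\mathcal C=0$, $M$ and $Q$, so

$$I'[z_s](\mathcal L_\xi z_s)=-\frac T4\int_{\mathcal B}(\xi\cdot n_s)H_s\,dA_s.$$

Both $I'$ and $H$ vanish at $s=0$. Differentiating there gives

$$I''(v_\xi,v)=-\frac T4\int_{\mathcal B}(\xi\cdot n)\,\delta_vH\,dA. \tag{3.4}$$

In particular, $v_\xi$ is orthogonal to $\mathcal Y$.

Suppose next that the solution belongs to a smooth family of static solutions parametrized by $(T,\Phi)$. The tangent vectors $e_T$ and $e_\Phi$ lie in $\mathcal Y$. Differentiate the identity $I'=0$ along the family and evaluate it on $v\in\mathcal X$. The variation of $N$ drops out because $\delta_v\mathcal C=0$, leaving

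$$I''(e_T,v)=\delta_vS,\qquad I''(e_\Phi,v)=\delta_vQ. \tag{3.5}$$

Equation (3.4) and the first relation in (3.5) also hold in pure gravity.

## 4 Static vacuum black objects

### 4.1 A bound on the horizon geometry

All derivatives in this section refer to $\gamma_0$. We first show that

$$|\nabla V|\le\kappa_0(1-V^2)^{\bar\nu}. \tag{4.1}$$

For asymptotically flat solutions, the ratio $|\nabla V|/(1-V^2)^{\bar\nu}$ was studied by Agostiniani and Mazzieri [14]. We include a short proof valid for our asymptotics.

Let $\sigma=|\nabla V|$ and $\mathcal D=\Delta-V^{-1}\nabla V\cdot\nabla$. Where $\sigma>0$, the Bochner formula and the vacuum equations give

$$\sigma\,\mathcal D\sigma=|\nabla^2V|^2-|\nabla\sigma|^2\ge\frac{|\nabla\sigma|^2}{d-2}.$$

The inequality holds because $\nabla^2V$ is a traceless symmetric tensor in $d-1$ dimensions. Hence $\mathcal D\sigma^{1/\bar\nu}\ge0$. Since $\mathcal DV^2=0$, the function

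$$f=\sigma^{1/\bar\nu}-\kappa_0^{1/\bar\nu}(1-V^2)$$

obeys $\mathcal Df\ge0$ wherever it is positive. It vanishes on $\mathcal B$ and at infinity. The strong maximum principle excludes a positive maximum, which proves (4.1).

On $\mathcal B$ we have $\nabla^2V=0$, so $\mathcal B$ is totally geodesic. Let $\rho$ be the distance from it. From $\partial_\rho^2V=VR_{\rho\rho}$ we get

$$\partial_\rho V=\kappa_0\big(1+\tfrac12R_{nn}\rho^2+O(\rho^3)\big).$$

Comparison with (4.1) yields $-R_{nn}\ge2\bar\nu\kappa_0^2$. A displacement with $\xi=y\,n$ on $\mathcal B$ changes the mean curvature by $\delta H=J_0y$, where

$$J_0=-\Delta_{\mathcal B}-R_{nn}\ \ge\ 2\bar\nu\kappa_0^2. \tag{4.2}$$

In particular, $J_0$ is invertible.

### 4.2 The negative modes

Consider the metrics

$$\Big(1+\frac{s}{2\bar\nu}(1-V)\Big)^{4/(d-3)}\gamma_0,$$

a harmonic rescaling of the type used by Bray [15]. We apply (2.6) and (2.7) with $a=0$. The metrics are scalar flat, their mass is linear in $s$, and their entropy is $S_0(1+s/2\bar\nu)^{2\bar\nu}$. The tangent vector $h\in\mathcal X_0$ therefore satisfies

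$$\delta_hS=S_0,\qquad \delta_hH=-\kappa_0,\qquad I_0''(h,h)=-\frac{d-1}{2(d-2)}T_0S_0.$$

Add a displacement with $y=\kappa_0J_0^{-1}1$. The sum $h_*=h+\mathcal L_\xi\gamma_0$ lies in $\mathcal Y_0$ and still has $\delta S=S_0$. By (3.4), the displacement adds $\frac14T_0\kappa_0\int y\,dA$ to the second variation. Thus

$$I_0''(h_*,h_*)=-\eta\,T_0S_0,\qquad \eta=\frac{d-1}{2(d-2)}-\frac{\kappa_0^2}{4S_0}\int_{\mathcal B}J_0^{-1}1\,dA. \tag{4.3}$$

By (4.2), the subtracted term is at most $1/2\bar\nu$, so

$$\eta\ge\frac1{d-2}. \tag{4.4}$$

It follows that $k_0\ge1$ for every seed.

Now let the seed lie on a smooth branch parametrized by $T_0$, with tangent $e_0$, and write

$$x=\frac{C_0}{S_0}=\frac{d\log S_0}{d\log T_0}.$$

By (3.5), the matrix of $I_0''$ on the pair $(h_*,T_0e_0)$ is

$$T_0S_0\begin{pmatrix}-\eta&1\\1&x\end{pmatrix}.$$

It is negative definite when $x<-1/\eta$. We conclude that

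$$k_0\ge2\quad\text{if}\quad x<-1/\eta,\qquad\text{and in particular if}\quad x<-(d-2). \tag{4.5}$$

The combination $xh_*-T_0e_0$ has $\delta S=0$, and its second variation is $-x(1+\eta x)T_0S_0$. Also, the single condition $\delta S=0$ removes at most one negative mode. A microcanonically stable seed must therefore satisfy

$$k_0=1,\qquad -(d-2)\le-1/\eta\le x\le0. \tag{4.6}$$

The Schwarzschild–Tangherlini solution has $x=-1/\eta=-(d-2)$.

For $K=S^1$, of length $L$, the result can be expressed through the tension $\mathcal T$. The Smarr relation $(d-2)T_0S_0=(d-3)M_0-L\mathcal T$ [16] and the first law give, for $x\neq0$,

$$L\frac{d\mathcal T}{dM_0}=-1-\frac{d-2}{x}. \tag{4.7}$$

Stability requires this to be at least $(d-2)\eta-1\ge0$. Hence *a vacuum branch whose tension decreases with its mass is microcanonically unstable.*

## 5 Charged black objects in KK theory

### 5.1 Adding charge off shell

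Let $\gamma_0$ be any scalar-flat metric in our class, not necessarily static. Let $V$ be its harmonic function with $V=0$ on $\mathcal B$ and $V\to1$ at infinity, and define charged data by (2.8). Related constructions from harmonic functions appear in [17], and off-shell boosts in [7].

The Gauss law holds because $V$ is harmonic. Applying (2.6) to $(\gamma_0,0)$ with $w=\Omega^{1/2}$, we find

$$R-\frac12|\nabla\phi|^2=\Omega^{-2\alpha}\frac{4\nu U^2|\nabla V|_{\gamma_0}^2}{(1-U^2V^2)^2}=\frac12e^{2a\phi}|E|^2.$$

So (3.1) holds as well. Since $\nabla\Omega=0$ on $\mathcal B$, the condition $H=0$ is preserved. With $\Gamma=\frac1{8\pi}\oint_\infty\partial_rV$, equations (2.7) and (2.8) give

$$Q=\frac{\Phi\,\Gamma}{1-U^2},\qquad M=M_0+\Phi Q,\qquad S=(1-U^2)^{-\nu}S_0. \tag{5.1}$$

For a static seed $\Gamma=T_0S_0$. In general, with the constants $T$ and $T_0$ related by (2.9),

$$M-TS-\Phi Q=M_0-T_0S_0. \tag{5.2}$$

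By (3.3), the linearization of this map sends $\mathcal Y_0$ into $\mathcal Y$ and preserves the second variation. It is therefore injective on any negative definite subspace, and

$$k_{gc}\ge k_0. \tag{5.3}$$

### 5.2 Removing charge off shell

General charged data are not of the form (2.8), since $\phi$ and $\mathcal E$ can be chosen independently. For the opposite inequality we need a map defined on all of them.

Let $(\gamma,\phi,\mathcal E)$ be any solution of (3.1), with no condition on $H$. Fix $0<U<1$, put $w_{\mathcal B}=\sqrt{1-U^2}$, and solve the linear problem

$$8\nu\,\nabla\cdot(e^{-a\phi}\nabla w)=e^{a\phi}|E|^2w,\qquad w|_{\mathcal B}=w_{\mathcal B},\qquad w\to1. \tag{5.4}$$

The solution exists and is unique by Appendix A, and it is positive by the maximum principle. Define $(\gamma',\phi')$ by (2.5). We claim that

$$R'=\frac12|\nabla\phi'|^2_{\gamma'}\ge0,\qquad S'=(1-U^2)^\nu S,\qquad M'\le M-\Phi Q, \tag{5.5}$$

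where $\Phi=\sqrt{2\nu}\,U$.

The first two relations follow directly from (2.6), (2.7) and (3.1). For the third, define on the region $w>w_{\mathcal B}$

$$g=\sqrt{w^2-w_{\mathcal B}^2},\qquad Z=g\,e^{-a\phi}\nabla w-\frac{g^2}{\sqrt{8\nu}}E.$$

Using $g\nabla g=w\nabla w$, the Gauss law and (5.4), one finds

$$\nabla\cdot Z=\frac wg\,e^{-a\phi}\Big|\nabla w-\frac{g\,e^{a\phi}}{\sqrt{8\nu}}E\Big|^2\ge0. \tag{5.6}$$

Integrate this over $\{w>t\}$, where $t\in(w_{\mathcal B},1)$ is a regular value of $w$. The inner boundary $\{w=t\}$ is compact and does not meet $\mathcal B$. The flux of $\nabla w$ through it is positive, and the flux of $E$ is $16\pi Q$. Since $g\to U$ at infinity,

$$U\oint_\infty\partial_rw-\frac{16\pi Q\,U^2}{\sqrt{8\nu}}\ \ge\ -\frac{16\pi Q}{\sqrt{8\nu}}\,(t^2-w_{\mathcal B}^2).$$

By Sard's theorem we may let $t\to w_{\mathcal B}$. This gives $\frac{\nu}{4\pi}\oint_\infty\partial_rw\ge\Phi Q$, and (2.7) completes the proof of (5.5).

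For the data (2.8), equation (2.6) shows that the solution of (5.4) is $w=\Omega^{-1/2}$. Then $\gamma'=\gamma_0$ and $\phi'=0$, so the construction inverts that of Section 5.1.

### 5.3 The grand canonical ensemble

Fix a static charged solution with parameter $U$. Take $v\in\mathcal X$ and a family $z_s$ of solutions of (3.1) tangent to it. Section 5.2 produces a family $\gamma'_s$ through the seed. Its tangent $Pv$ depends linearly on $v$, through the linearization of (5.4).

Because $\phi'_s=O(s)$, we have $R'_s=O(s^2)$, and hence $Pv\in\mathcal X_0$. From (5.5) and $V\ge0$,

$$I_0[\gamma_s']\le M'_s-T_0S'_s\le M_s-TS_s-\Phi Q_s=I[z_s].$$

The two ends agree at $s=0$, and both are stationary there. Therefore

$$I_0''(Pv,Pv)\le I''(v,v)\qquad\text{for all }v\in\mathcal X. \tag{5.7}$$

The map $P$ need not preserve the condition $\delta H=0$. We restore it by displacing the boundary.

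Let $\xi=y\,n_0$ on $\mathcal B$, where $n_0$ is the unit normal for $\gamma_0$. The background function $w=\Omega^{-1/2}$ has vanishing gradient on $\mathcal B$. For $v=v_\xi$, the linearization of (5.4) and its boundary condition are thus solved by $\delta w=\xi^i\partial_iw$. It follows that

$$Pv_\xi=\mathcal L_\xi\gamma_0. \tag{5.8}$$

Near $\mathcal B$ we have $\log\Omega=\text{const}-U^2\kappa_0^2\rho^2+O(\rho^4)$. By (2.7), the displacement changes the mean curvature in the charged metric by $\Omega^{-\alpha}(J_0-2\nu U^2\kappa_0^2)y$. We also have $\xi\cdot n=\Omega^\alpha y$ and $T\,dA=T_0\,dA_0$. Equation (3.4) then gives

$$I''(v_\xi,v_\xi)=-\frac{T_0}4\int_{\mathcal B}y\,(J_0-2\nu U^2\kappa_0^2)\,y\,dA_0\le0. \tag{5.9}$$

The sign follows from (4.2), since $\nu U^2<\bar\nu$.

Given $v\in\mathcal Y$, choose $y=-J_0^{-1}\delta_{Pv}H$ and extend $y\,n_0$ to a vector field $\xi$ by a fixed linear rule. By (5.8), the vector $\Pi v=P(v+v_\xi)$ lies in $\mathcal Y_0$. Since $v_\xi$ is orthogonal to $v$, equations (5.7) and (5.9) yield

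$$I_0''(\Pi v,\Pi v)\le I''(v,v)+I''(v_\xi,v_\xi)\le I''(v,v).$$

The linear map $\Pi$ therefore takes each negative definite subspace of $\mathcal Y$ injectively to a negative definite subspace of $\mathcal Y_0$. Thus $k_{gc}\le k_0$. Combining this with (5.3) and Section 4.2, we obtain our main result:

$$\boxed{\,k_{gc}=k_0\ge1\quad\text{for every }a\text{ and every }0<U<1.\,} \tag{5.10}$$

No branch of solutions was assumed in this argument. By Appendix B, the result applies to every static charged solution in the class of Section 2.2.

### 5.4 The canonical and microcanonical ensembles

Assume now that the seed lies on a branch as in Section 4.2, and put

$$b=\frac{2\nu U^2}{1+U^2},\qquad 0<b<\nu.$$

By (3.5), the matrix of $I''$ on $(e_T,e_\Phi)$ is $W=\partial(S,Q)/\partial(T,\Phi)$. Differentiating (2.9) and (5.1) with $\Gamma=T_0S_0$ gives

$$W_{TT}=\frac{xS}T,\qquad W_{T\Phi}=\frac{(1+x)Q}T,\qquad W_{\Phi\Phi}=\epsilon_T=\frac{TS(1+U^2)}{(1-U^2)^2}\big[1+b(1+x)\big],$$

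and consequently

$$\det W=\frac{C_Q\,\epsilon_T}{T}=\frac{S^2(1+U^2)}{(1-U^2)^2}\big[x-b(1+x)\big]. \tag{5.11}$$

Up to positive factors, these are the response functions of [1].

Equation (3.5) also shows that $\{\delta Q=0\}$ is the $I''$-orthogonal complement of $e_\Phi$. Likewise, $\{\delta S=\delta Q=0\}$ is the orthogonal complement of the span of $e_T$ and $e_\Phi$. When a form is nondegenerate on a finite-dimensional subspace, the whole space is the direct sum of that subspace and its complement, and the numbers of negative modes add (see e.g. [18]). From (5.10) we obtain

$$k_c=\begin{cases}k_0,&1+b(1+x)>0,\\ k_0-1,&1+b(1+x)<0,\end{cases} \tag{5.12}$$

$$k_m=\begin{cases}k_0,&x>b(1+x)\ \text{ and }\ x>0,\\ k_0-1,&x<b(1+x),\\ k_0-2,&x>b(1+x)\ \text{ and }\ x<0.\end{cases} \tag{5.13}$$

Away from the threshold values of $b$, the two vacuum quantities $k_0$ and $x$ thus determine the count in all three ensembles.

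As a check, the last case of (5.13) requires $x<-1$ and $x/(1+x)<b<\bar\nu$. This implies $x<-(d-2)$. The count could only be consistent if $k_0\ge2$ there, which is what we found independently in (4.5).

These formulae have four consequences.

1. The conditions $C_Q>0$ and $\epsilon_T>0$ hold together exactly in the first case of (5.13), where $k_m=k_0\geq1$. A solution that passes the usual grand canonical test is therefore unstable even at fixed mass and charge.

2. A microcanonically stable seed gives a microcanonically stable solution for every $a$ and $U$. Indeed, (4.6) gives $k_0=1$, and it implies $x<b(1+x)$ for all $0<b<\bar\nu$.

3. Away from the threshold, canonical stability holds if and only if $k_0=1$ and $\epsilon_T<0$. Since $k_c\ge k_0-1$ always, a seed with $x<-1/\eta$ is canonically unstable at every charge, whatever the sign of $C_Q$.

4. If $0<x/(1+x)<\nu$, then $k_m$ drops by one as $b$ increases through $x/(1+x)$. Otherwise $k_m$ does not depend on the charge.

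### 5.5 Black strings and caged black holes

We illustrate the results for $K=S^1$. This is the only part of the paper that uses numerical values, all of which come from the literature.

On the uniform string of radius $r_0$ we have $-R_{nn}=(d-3)(d-4)/2r_0^2$ and $\kappa_0=(d-4)/2r_0$. Equation (4.3) gives

$$\eta=\frac1{2(d-2)}+\frac1{2(d-3)}.$$

This is also the limit of $\eta$ on the nonuniform branch at the Gregory–Laflamme point. There $L\,d\mathcal T/dM_0=1/(d-3)-\gamma_{GL}\mu_{GL}$, where the critical mass $\mu_{GL}$ and the slope $\gamma_{GL}$ are listed in Table 1 of [16]. The dimension denoted by $d$ in that table is our $d-1$. Inserting those values in (4.7) gives, approximately:

| $d$ | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $x$ | −3.0 | −4.3 | −5.7 | −7.2 | −8.8 | −11 | −15 | −26 | +34 | −2.0 | −7.1 |
| $1/\eta$ | 2.4 | 3.4 | 4.4 | 5.5 | 6.5 | 7.5 | 8.5 | 9.5 | 10.5 | 11.5 | 12.5 |

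The necessary condition (4.6) fails for $5\le d\le13$ and holds for $d=14,15$. This agrees with Sorkin's critical dimension [19].

For $5\le d\le12$, weakly nonuniform strings have $k_0\ge2$. Their charged versions are therefore canonically unstable at every charge. This includes those in $d=5,6$ for which [1] finds $C_Q>0$.

For $a=0$ and $6\le d\le12$, sufficiently large charge removes one microcanonical negative mode. In $d=6$ the threshold is $U\approx0.98$. If $k_0=2$, as one expects near the bifurcation, these strings are stable beyond the threshold. A similar effect was found numerically for magnetic strings in [20].

Finally, in $d=5$ the authors of [3] find one Euclidean negative mode for small caged black holes, including those with $C_0>0$. They find two for large caged black holes and for nonuniform strings. If these numbers are identified with $k_0$, equations (5.10), (5.12) and (5.13) give the counts for all the corresponding charged solutions.

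## 6 Branes and several gauge fields

The $p$-branes of [1] live in $D=d+p$ dimensions and carry a $(p+1)$-form potential. Reduce on the $p$-torus, keeping its volume as a scalar field. After a rotation of the two scalars, one obtains (2.1) with

$$a^2\ \to\ a^2+\frac{p(d-3)^2}{2(d-2)(D-2)},$$

together with a free scalar which is constant on the background. This scalar adds to $R'$ in (5.5) a nonnegative term of second order. The proofs of (5.10), (5.12) and (5.13) are therefore unchanged within this sector. For unrestricted $D$-dimensional perturbations they give lower bounds.

The inequality (5.3) holds in much greater generality. Consider the Lagrangian

$$R-\tfrac12G_{AB}(\phi)\,\partial\phi^A\cdot\partial\phi^B-\tfrac14f_{IJ}(\phi)\,F^I_{\mu\nu}F^{J\,\mu\nu},$$

and a static electric solution built from a seed in the form

$$N=V/\Lambda,\qquad \gamma=\Lambda^{2/(d-3)}\gamma_0. \tag{6.1}$$

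Here $\Lambda>0$, the scalars $\phi^A$ and the potentials $\psi^I$ are smooth functions of $V^2\in[0,1]$, with $\Lambda(1)=1$ and $\psi^I(0)=0$. The standard solutions with several electric charges, obtained by boosts and dualities, have this form.

The Gauss laws imply $\mathcal E_I^i=q_I\sqrt{\gamma_0}\,\gamma_0^{ij}\partial_jV$ with constant $q_I$. Now use the same functions and constants for an arbitrary pair $(\gamma_0,V)$. The constraint takes the form

$$\Lambda^{2/(d-3)}\,\mathcal C=R_0+A(V)\Delta_0V+B(V)|\nabla V|^2_{\gamma_0}.$$

It vanishes for the seed, on which the regular values of $V$ are dense in $[0,1]$. Hence $B\equiv0$. As in Section 5.1, every scalar-flat metric with $H=0$ then gives charged data with $\mathcal C=0$ and $H=0$.

The temperature and the area are rescaled by $\Lambda(0)^{-\bar\nu}$ and $\Lambda(0)^{\bar\nu}$ respectively, so $TS=T_0S_0$ for all these data. Moreover, $M-M_0-\Phi^IQ_I$ is a fixed multiple of $\Gamma$. We evaluate it on the static solution by integrating $\Delta N=E_I\cdot\nabla\psi^I/2\bar\nu$ over $\Sigma$:

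$$\Phi^IQ_I=-\frac{\bar\nu}{8\pi}\oint_\infty\partial_r\Lambda=M-M_0.$$

The multiple is therefore zero, and (5.2) holds. Every solution of the form (6.1) has $k_{gc}\ge k_0\ge1$. In the sense of negative modes, this proves for electric charges the instability anticipated in the conclusions of [1].

## 7 Conclusions

We have shown that the Harrison transformation preserves the number of negative modes when the potential is held fixed. The grand canonical instability of [1] therefore holds for every seed, including those for which the test based on $C_Q$ and $\epsilon_T$ indicates stability. All dependence on the charge in the other ensembles is contained in the two-by-two matrix $W$.

Our results concern second variations on time-symmetric electric data. Momenta and magnetic fields are odd under time reflection, so they do not mix with these perturbations at second order, and we have not counted them. Nor have we proved that $k_0$ equals the number of negative eigenvalues of the Euclidean Lichnerowicz operator, or that $k_m$ equals the number of exponentially growing modes.

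It would be interesting to extend the inverse map (5.4) to several gauge fields, where only one inequality has been established. Rotating solutions would require a different argument.

## Appendix A. Function spaces and the constraint: technical aspects

Fix $q>d-1$ and extend $r$ to a positive function on $\Sigma$. Let $W^{k,q}_\tau$ be the space with norm

$$\sum_{j\le k}\|r^{\tau+j-m/q}\bar\nabla^ju\|_{L^q}.$$

Condition (2.4) means that its first four quantities lie in $W^{2,q}_\tau$ and that $E\in W^{1,q}_{\tau+1}$.

On the end, split a function into its average over $K$ and a remainder. The Euclidean weighted Sobolev inequality controls the average. The Poincaré inequality on $K$ and the local Sobolev inequality control the remainder. Elements of $W^{1,q}_\tau$ are therefore $O(r^{-\tau})$ pointwise.

**Linear problems.** Let $\beta>0$ and $c\ge0$ be smooth, with $\beta-1\in W^{2,q}_\tau$ and $c=O(r^{-2\tau-2})$. The equation

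$$\nabla\cdot(\beta\nabla u)-cu=f\in W^{0,q}_{\tau+2},$$

with Dirichlet or Neumann data on $\mathcal B$, has a unique solution $u\in W^{2,q}_\tau$.

To see this, consider first the Laplacian of $\mathbb R^m\times K$. On $K$-averages it is an isomorphism for $0<\tau<m-2$ [21]. On the remainder it has a spectral gap, so its Green function decays exponentially and preserves polynomial weights. The usual patching argument [22] then makes the problem on $\Sigma$ Fredholm. The adjoint problem has weight $m-2-\tau$, which lies in the same range. The maximum principle and the Hopf lemma remove both the kernel and the cokernel. The solution consequently depends smoothly on the coefficients, and it is smooth when the data are smooth.

**The functional $I$.** Write $16\pi M$ as the integral of the divergence of its integrand over the end, plus an inner boundary term. Since $\gamma_\infty$ is Ricci-flat, this divergence cancels the linear part of $N\mathcal C$ in (3.2). The rest is at least quadratic in the decaying fields and lies in $W^{0,q}_{2\tau+2}$. This space embeds in $L^1$ because $2\tau+2>m$. Written in this way, $I$ is a smooth functional on all data, whether or not they satisfy the constraint.

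**Exact families.** Given $v=(h,\delta\phi,\delta\mathcal E)\in\mathcal X$, put

$$z_s=\big(\Psi^{4/(d-3)}(\gamma+sh),\ \phi+s\,\delta\phi,\ \mathcal E+s\,\delta\mathcal E\big),$$

and impose $\mathcal C=0$ and $H=s\,\delta_vH$. At $s=0$ and $\Psi=1$, the derivative of these conditions with respect to $\Psi$ is

$$u\mapsto\big(-4\bar\nu\Delta u+2e^{2a\phi}|E|^2u,\ \ 2\bar\nu\,\partial_nu\big).$$

This is an isomorphism by the result above. The implicit function theorem gives a solution $\Psi_s$, which is jointly smooth in $s$ and the position by elliptic regularity. Since $v$ satisfies the linearized conditions, $\Psi_s=1+O(s^2)$, and $z_s$ is tangent to $v$. The same argument applies in vacuum.

## Appendix B. Static charged solutions as Harrison transforms

We adapt a step familiar from the static uniqueness theorems [23]. Consider a solution of (2.3) in the class of Section 2.2. If $\Phi=0$, the maximum principle gives $\psi=0$. Otherwise we may assume $\Phi>0$. Put

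$$U=\frac{\Phi}{\sqrt{2\nu}},\qquad u=\frac{\psi}{\sqrt{2\nu}},\qquad X=Ne^{a\phi}.$$

The first line of (2.3) implies

$$\nabla\cdot(NX^{-2}\nabla u)=0,\qquad \nabla\cdot(N\nabla\log X)=NX^{-2}|\nabla u|^2.$$

Hence $X^2-u^2$ satisfies the same linear equation as $u$. With $\lambda=(1-U^2)/U$, the function $X^2-u^2-\lambda u$ vanishes on $\mathcal B$ and at infinity. By the maximum principle, in the interior

$$0<u<U,\qquad X^2=u(u+\lambda).$$

Regularity of $E$ gives $u=O(N^2)$ near $\mathcal B$. This forces $\lambda>0$, that is, $U<1$.

Define $\Omega=(1-U^2+Uu)^{-1}$, $V=\Omega X$ and $\gamma_0=\Omega^{-2\alpha}\gamma$. Then $u=UV^2/\Omega$, and $\Omega$ is the function of $V$ given in Section 2.3. The function $\varphi=\phi+2a\nu\log\Omega$ obeys $\nabla\cdot(N\nabla\varphi)=0$. Multiplying by $\varphi$ and integrating gives $\varphi=0$, since the boundary terms vanish. All fields therefore have the form given in Section 2.3, and the Gauss law becomes $\Delta_0V=0$.

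Finally, in terms of $\tilde\gamma=N^{2/(d-3)}\gamma=V^{2/(d-3)}\gamma_0$, the last equation of (2.3) reads

$$\tilde R_{ij}=\bar\nu\,\partial_i\log N\,\partial_j\log N+\frac12\partial_i\phi\,\partial_j\phi-\frac{\nu}{X^2}\partial_iu\,\partial_ju=\bar\nu\,\partial_i\log V\,\partial_j\log V.$$

This is the remaining vacuum equation, so $(V,\gamma_0)$ is a seed.

## References

[1] B. Kleihaus, J. Kunz, E. Radu and C. Stelea, *Harrison transformation and charged black objects in Kaluza-Klein theory*, arXiv:0905.4716.

[2] D. V. Gal'tsov and O. A. Rytchkov, *Generating branes via sigma-models*, hep-th/9801160.

[3] M. Headrick, S. Kitchen and T. Wiseman, *A new approach to static numerical relativity, and its application to Kaluza-Klein black holes*, arXiv:0905.1822.

[4] M. Kalisch, S. Möckel and M. Ammon, *Critical behavior of the black hole / black string transition*, arXiv:1706.02323.

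[5] H. S. Reall, *Classical and thermodynamic stability of black branes*, hep-th/0104071.

[6] S. F. Ross and T. Wiseman, *Smeared D0 charge and the Gubser-Mitra conjecture*, hep-th/0503152.

[7] T. Harmark, V. Niarchos and N. A. Obers, *Instabilities of near-extremal smeared branes and the correlated stability conjecture*, hep-th/0509011.

[8] T. Ozuch, *Stability of gravitational instantons with a bounded Killing vector field*, arXiv:2608.31008.

[9] D. J. Gross, M. J. Perry and L. G. Yaffe, Phys. Rev. D **25** (1982) 330.

[10] P. Figueras, K. Murata and H. S. Reall, *Black hole instabilities and local Penrose inequalities*, arXiv:1107.5785; *Stable non-uniform black strings below the critical dimension*, arXiv:1209.1981.

[11] T. Regge and C. Teitelboim, Annals Phys. **88** (1974) 286.

[12] D. Sudarsky and R. M. Wald, Phys. Rev. D **46** (1992) 1453.

[13] S. Hollands and R. M. Wald, *Stability of black holes and black branes*, arXiv:1201.0463; J. Keir, *Stability, instability, canonical energy and charged black holes*, arXiv:1306.6087.

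[14] V. Agostiniani and L. Mazzieri, *On the geometry of the level sets of bounded static potentials*, Commun. Math. Phys. **355** (2017) 261.

[15] H. L. Bray, J. Diff. Geom. **59** (2001) 177.

[16] T. Harmark and N. A. Obers, *Phases of Kaluza-Klein black holes: a brief review*, hep-th/0503020.

[17] T. Ortín, *Time-symmetric initial data sets in 4-D dilaton gravity*, hep-th/9501094; M. Cvetič, G. W. Gibbons and C. N. Pope, *Super-geometrodynamics*, arXiv:1411.1084.

[18] J. H. Maddocks, SIAM J. Math. Anal. **16** (1985) 47.

[19] E. Sorkin, *A critical dimension in the black-string phase transition*, hep-th/0402216.

[20] U. Miyamoto and H. Kudoh, *New stable phase of non-uniform charged black strings*, gr-qc/0609046.

[21] R. C. McOwen, Commun. Pure Appl. Math. **32** (1979) 783.

[22] R. Bartnik, Commun. Pure Appl. Math. **39** (1986) 661.

[23] M. Mars and W. Simon, *On uniqueness of static Einstein-Maxwell-dilaton black holes*, gr-qc/0105023; G. W. Gibbons, D. Ida and T. Shiromizu, Phys. Rev. D **66** (2002) 044010.
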